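# ON THE ACCURACY OF THE KARMARKAR–KARP DIFFERENCING METHOD FOR GENERAL INPUTS AND ANY NUMBER OF SUBSETS

Claude

*Autonomous unpublished manuscript*

Consider $n$ random numbers that have to be split into $k$ subsets with nearly equal sums. We study the imbalance left by the largest differencing method of Karmarkar and Karp. For $k=2$ and uniform numbers, Yakir proved that its mean is $n^{-\Theta(\log n)}$. We show that the imbalance is of this order almost surely for every distribution with a bounded density, a finite mean and $0$ in its support. For every fixed $k\ge3$ we prove that the imbalance is at most $n^{-c\log\log n}$, so that it decreases faster than any power of $n$. Both upper bounds remain true if only a positive fraction of the numbers is random. Our lower bounds are of order $n^{-\Theta(\log n)}$ for every $k$, which leaves the exact order open for $k\ge 3$.

**1. Introduction.** The subject of this paper is the *largest differencing method* (LDM) of Karmarkar and Karp (1982), which splits $n$ nonnegative numbers into $k$ subsets with nearly equal sums. The problem arises when $n$ jobs are scheduled on $k$ identical machines. It is NP-hard, and LDM is the standard heuristic for it. LDM is also the basis of the exact algorithm of Korf (1998).

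Fix $k\ge2$ and put $d=k-1$. An *item* is a vector of *loads* $x_1\ge\cdots\ge x_k$, taken up to a common additive constant. We identify it with its vector of gaps
$$g=(x_1-x_2,\ldots,x_{k-1}-x_k)\in[0,\infty)^d,$$
and call $|g|=g_1+\cdots+g_d$ its *size*. A number $a\ge0$ is regarded as the item with loads $(a,0,\ldots,0)$. If $g$ and $h$ have loads $x$ and $y$, then their *merge* $g\oplus h$ has loads $x_i+y_{k+1-i}$, $1\le i\le k$, rearranged in decreasing order. Since a decreasing sequence is added to an increasing one,

(1.1) $\qquad |g\oplus h|\le\max\{|g|,|h|\}.$

LDM repeatedly replaces the two items of largest size by their merge, with ties broken by the lexicographic order of the gaps. The size of the last item is the *imbalance*, that is, the largest subset sum minus the smallest. We denote it by $\Delta_n$, and the largest input by $M_n$. For $k=2$ the items are numbers, and each step replaces the two largest by their difference.

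For $k=2$ and independent uniform inputs, the optimal imbalance has median of order $\sqrt n\,2^{-n}$ [Karmarkar, Karp, Lueker and Odlyzko (1986)]. No polynomial time algorithm is known to come close to this. Karmarkar and Karp (1982) obtained $n^{-c\log n}$, for smooth input densities, with a randomized algorithm that works in rounds and resamples the numbers to keep them uniform. They conjectured that LDM itself is equally accurate.

The difficulty is that the numbers in the list become dependent. For uniform inputs this can be overcome because the decreasing order statistics are distributed as

(1.2) $\qquad (Y_i+\cdots+Y_n)/(Y_1+\cdots+Y_{n+1}),\qquad 1\le i\le n,$

where the $Y_i$ are independent standard exponentials [see Pyke (1965)]. Lueker (1987) applied (1.2) to a simpler differencing rule. Yakir (1996) combined it with lack of memory to prove that, for $k=2$ and uniform inputs,

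(1.3) $\qquad \mathbb E(\Delta_n)=n^{-\Theta(\log n)}.$

Boettcher and Mertens (2008) argued nonrigorously that the constant in the exponent is $1/(2\log2)$.

This leaves two questions. The first is whether the rate in (1.3) holds for general distributions, whose spacings have no exponential structure. The second is whether LDM has superpolynomial accuracy for every $k$. Its worst-case ratio for $k\ge3$ was studied by Michiels, Korst, Aarts and van Leeuwen (2007), but we know of no published superpolynomial bound, even for uniform inputs.

We answer both questions affirmatively. Let $\mu$ be a probability measure on $[0,\infty)$ such that

(1.4) $\qquad\mu$ is not singular with respect to Lebesgue measure, and $\mu((0,\varepsilon))>0$ for all $\varepsilon>0$.

Let $0<\alpha\le1$. We call the input *semirandom* if $\lceil\alpha n\rceil$ of the numbers are independent with distribution $\mu$ and the others are arbitrary fixed nonnegative numbers. Our upper bounds hold uniformly over such inputs, on an event of the form $[M_n\le cn]$.

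In particular, let the inputs be the first $n$ terms of an i.i.d. sequence with a finite mean and distribution $\mu$. Then $M_n/n\to0$ a.s. If $\mu$ has a bounded density, then Theorems 4.2, 5.3 and 6.2 and the Borel–Cantelli lemma show that a.s., for all large $n$,

(1.5) $\qquad n^{-\log_2n-C}\le\Delta_n\le n^{-(\log n)/3000},\qquad k=2,$

(1.6) $\qquad n^{-\log_2n-C}\le\Delta_n\le n^{-c\log\log n},\qquad k\ge3.$

The bounded density is needed only for the lower bounds. We have not tried to optimize the constants.

As in the algorithm of Karmarkar and Karp, the proofs proceed in rounds, each of which yields a smaller uniform sample on a much smaller scale. Since we may not resample, we have to find this sample inside the run of LDM. We do so by conditioning on all other items and using only estimates that hold whatever these items are.

In Section 2 we collect some preliminary estimates, and in Section 3 we produce the first uniform sample. The upper bounds are proved in Sections 4 and 5 and the lower bounds in Section 6.

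**2. Preliminary estimates.** A *list* is a finite multiset of items. For $t>0$, let $R_t(A)$ be the list obtained by running LDM on $A$ for as long as there are two items of size at least $t$. If all items of $B$ have size less than $t$, then

(2.1) $\qquad R_t(A\cup B)=R_t(A)\cup B.$

The list $R_t(A)$ may still contain one large item. The next two lemmas deal with this item.

LEMMA 2.1. *Let $0<t\le u$. Suppose that all items of $A$ have size at most $S$, and that more than $2k^2S/t$ of them have size in $[t,u]$. Then all items of $R_t(A)$ have size at most $k^2u$.*

PROOF. Suppose not. By (1.1), the largest size exceeds $k^2u$ throughout the run. Items of size at most $u$ are untouched until only one item of size greater than $u$ is left. From then on, every step merges an item $g$ with $|g|>k^2u$ and an item $h$ with $|h|\le u$, and the result is the next $g$. Every item of $A$ with size in $[t,u]$ occurs as such an $h$.

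For an item $g$ with loads $x$, put $V(g)^2=\sum_{i<j}(x_i-x_j)^2$, so that $V(g)\le k|g|$. If $h$ has loads $y$, then
$$V(g\oplus h)^2=V(g)^2+V(h)^2-2\sum_{i<j}(x_i-x_j)(y_{k+1-j}-y_{k+1-i}).$$
All terms of the sum are nonnegative and one of them is $|g||h|$. Also, $V(h)^2\le k^2|h|^2\le|g||h|$. Hence $V(g\oplus h)^2\le V(g)^2-|g||h|$, and the step lowers $V$ by at least $|h|/(2k)$. Since $V$ is at most $kS$ initially, there are at most $2k^2S/t$ steps with $|h|\ge t$. This is a contradiction. $\square$

For a positive integer $K$, put

(2.2) $\qquad L=2kK+k,\qquad \xi=1/(8kL).$

LEMMA 2.2. *Let $\sigma/2\le t\le\sigma$ and $|g^0|\le K\sigma$. For $1\le l<L$, let $g^l=g^{l-1}\oplus h^l$, where*
$$t\le|h^l|\le t+\xi\sigma,\qquad h^l_2+\cdots+h^l_d\le\xi\sigma.$$
*Then $|g^l|<t$ for some $0\le l<L$.*

PROOF. First let every $h^l$ be the number $t$, so that each merge adds $t$ to the smallest load. We may take the initial loads in $[0,2Kt]$. While the size exceeds $t$, a merge raises the total load by $t$ and leaves the largest load unchanged. Thus, after at most $2kK$ merges, the loads satisfy $u_1\le\cdots\le u_k\le u_1+t$.

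Put $u_{i+k}=u_i+t$. After $l$ further merges the loads are $u_{l+1},\ldots,u_{l+k}$, and the size is $t-(u_{l+k+1}-u_{l+k})$. These differences add up to $t$ over $l=0,\ldots,k-1$. Hence one of the sizes is at most $t-t/k$.

In general, the loads of $h^l$, normalized to have minimum $0$, are within $\xi\sigma$ of $(t,0,\ldots,0)$ in the maximum norm. Sorting does not increase distances in this norm. The sizes therefore differ from those above by at most $2L\xi\sigma\le t/(2k)$. $\square$

Now fix $n$ and $\delta>0$. We call a list *$S$-bad* if it has at most $n$ items, all of size at most $S$, and LDM applied to it gives an imbalance greater than $\delta$. By (1.1), a step of LDM takes an $S$-bad list to an $S$-bad list. For a finite measure $\lambda$ on items, let $\Pi_\lambda$ be a Poisson process with intensity $\lambda$, and define
$$Q(\lambda,S)=\sup_A\mathbb P(A\cup\Pi_\lambda\text{ is $S$-bad}),$$
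where $A$ ranges over all fixed lists. None of the constants below depends on $\delta$.

Clearly, $Q(\lambda,S)$ is nondecreasing in $S$ and vanishes for $S\le\delta$. It is nonincreasing in $\lambda$, because we may condition on superfluous points and include them in $A$. A Poisson variable with integer mean $N\ge1$ equals $N$ with probability at least $1/(3\sqrt N)$. Hence, if $N\le n$ and $Z_1,\ldots,Z_N$ are i.i.d. with distribution $\nu$ and independent of $\Pi_\lambda$, then

(2.3) $\qquad\mathbb P(A\cup\Pi_\lambda\cup\{Z_1,\ldots,Z_N\}\text{ is $S$-bad})\le3\sqrt n\,Q(\lambda+N\nu,S).$

Let $\lambda_{<t}$ denote the restriction of $\lambda$ to items of size less than $t$, and let $U(\sigma)$ be the uniform distribution on $[0,\sigma]^d$. Put
$$\kappa=1/(8d),\qquad K_0=2dk^2,\qquad K_1=8d^2k^2.$$

LEMMA 2.3. *If $\lambda\{g:t\le|g|\le2dt\}\ge M\ge4k^2S/t$, then*

(2.4) $\qquad Q(\lambda,S)\le Q(\lambda_{<t},K_0t)+e^{-M/8}.$

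*In particular, if $m\ge16k^2S/\eta$, then*

(2.5) $\qquad Q(mU(\eta),S)\le Q(\kappa^dmU(\kappa\eta),K_1\kappa\eta)+e^{-m/16}.$

PROOF. Condition on the set $\Pi'$ of points of size at least $t$. Except with probability $e^{-M/8}$, more than $M/2$ of them have size at most $2dt$. In that case, if $A\cup\Pi_\lambda$ is $S$-bad, then $R_t(A\cup\Pi')\cup(\Pi_\lambda\setminus\Pi')$ is $K_0t$-bad by (2.1) and Lemma 2.1. This gives (2.4).

For (2.5), take $t=\eta/2$ and $M=m/2$. The items in $[0,\kappa\eta]^d$ have size less than $t$, and $K_0t=K_1\kappa\eta$. $\square$

**3. Producing small independent items.** Random items of nearly equal size can be merged with each other, provided that no other item is waiting for a partner. We show that this happens often, whatever the rest of the list may be.

Let $K,L,\xi$ be as in (2.2), and let $\sigma>0$ and $0<w\le\xi\sigma/L$. A *block* is an interval $[t,t+Lw)\subset[\sigma/2,\sigma]$. It consists of $L$ half-open *cells* of length $w$. For an interval $I$, let $\lambda_I$ be the restriction of $\lambda$ to items with size in $I$.

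LEMMA 3.1. *Let $0<q\le1$, and let $\nu$ be a distribution on items of size less than $\sigma/2$. Suppose that there are $2n$ disjoint blocks, each of whose cells $I$ has the following properties:*

(a) *$\lambda_I$ has total mass at most $1$;*

(b) *$\lambda_I\{g:g_2+\cdots+g_d\le\xi\sigma\}\ge q$;*

(c) *for every Borel set $G$, with probability at least $q\nu(G)$ the list $R_{\inf I}(\Pi_{\lambda_I})$ consists of one item and this item belongs to $G$.*

*Put $\pi=(q/e)^L$. Then, for $S\le K\sigma$,*
$$Q(\lambda,S)\le3\sqrt n\,Q\big(\lambda_{<\sigma/2}+\tfrac12\pi n\nu,\,S\big)+e^{-\pi n/8}.$$

PROOF. Fix $A$. Partition $[\sigma/2,\infty)$ into the given cells and the complementary intervals. Number these $I_1,\ldots,I_J$ from right to left, put $t_j=\inf I_j$, and let $\Pi_j$ be the set of points with size in $I_j$.

For a cell $I_j$ we split the distribution in (c), in the manner of Nummelin (1978). This gives an event $E_j$ of probability $q$, depending only on $\Pi_j$ and an independent auxiliary variable. Given $E_j$, we have $R_{t_j}(\Pi_j)=\{Z_j\}$, where $Z_j$ has distribution $\nu$.

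Put $A_0=A$. Call the cell $I_j$ *productive* if $E_j$ occurs and $A_{j-1}$ has no item of size at least $t_j$. In that case put $A_j=A_{j-1}$. For all other $j$, put $A_j=R_{t_j}(A_{j-1}\cup\Pi_j)$. By (2.1) and induction,

(3.1) $\qquad R_{t_j}(A\cup\Pi_\lambda)=A_j\cup\{Z_i:i\le j,\ I_i\text{ productive}\}\cup\{g\in\Pi_\lambda:|g|<t_j\}.$

For a fixed set $P$, the event that the productive cells are exactly the $I_j$, $j\in P$, is the intersection of $\bigcap_{j\in P}E_j$ with an event determined by the data of the other intervals. Given this event and those data, $A_J$ is therefore fixed and the $Z_j$, $j\in P$, are i.i.d. with distribution $\nu$. They are independent of the points of size less than $\sigma/2$. By (3.1) and (2.3), the probability that the list is $S$-bad and at least $\pi n/2$ cells are productive is at most the first term of the asserted bound.

Consider a block $[t,t+Lw)$ with first cell $I_j$. Call it *clean* if $A_{j-1}$ has at most one item of size at least $t$, and none of size greater than $K\sigma$. We claim that, given the data of the earlier intervals, a clean block contains a productive cell with probability at least $\pi$.

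To see this, go through its cells $I_i$ in order. If $A_{i-1}$ has an item of size at least $t_i$, require that $\Pi_i$ consist of a single item from the set in (b). This has probability at least $q/e$. The two items are then merged, and again at most one item has size at least $t$. If $A_{i-1}$ has no such item, require $E_i$ and stop. By Lemma 2.2 the first case cannot apply at all $L$ cells, which proves the claim.

If the list is $S$-bad, then every block that is not clean accounts for a merge. There are fewer than $n$ merges, so at least $n$ blocks are clean. By the claim, the probability that $n$ blocks are clean and fewer than $\pi n/2$ cells are productive is at most $\mathbb P(\mathrm{Bin}(n,\pi)<\pi n/2)\le e^{-\pi n/8}$. $\square$

We can now replace the semirandom input by a uniform sample of items.

PROPOSITION 3.2. *Let $\mu$ satisfy* (1.4)*. There are $c,p\in(0,1/2]$, depending only on $k,\mu,\alpha$, with the following property. For all large $n$ there is a $\sigma_0\in(0,1]$ such that, for every semirandom input,*
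$$\mathbb P(\Delta_n>\delta,\ M_n\le cn)\le9n\,Q(pnU(\sigma_0),K_1\sigma_0)+e^{-cn}.$$

PROOF. We omit error terms that are exponentially small in $n$, and write $|F|$ for the Lebesgue measure of a set $F$. By (1.4) there are $\rho\in(0,1]$, $\sigma>0$ and a Borel set $F\subset[\sigma/2,\sigma]$ such that $|F|>0$ and $\mu(dx)\ge\rho\,dx$ on $F$. Choose $t_0$ so that $E=F\cap[\sigma/2,t_0)$ and $F\setminus E$ both have positive measure.

By (2.3), the probability in question is at most $3\sqrt n\,Q(\alpha n\mu,cn)$. If $c$ is small, then (2.4) applies with $t=t_0$. It bounds $Q(\alpha n\mu,cn)$ by $Q(\lambda,K_0\sigma)$, where
$$\lambda=\alpha n\,\big(\rho\mathbf 1_E(x)\,dx+\mu_{<\sigma/2}\big).$$

We apply Lemma 3.1 with $K=K_0$ and $w=b/n$, where $b=\min\{1,|E|/(4L)\}$. Cut $[\sigma/2,\sigma)$ into consecutive blocks and a shorter remainder. The block averages of $\mathbf 1_E$ converge to $\mathbf 1_E$ in $L^1$. Hence the blocks $B$ with $|B\setminus E|\le w/(4k)$ have total length tending to $|E|$, and for large $n$ there are at least $2n$ of them. For each of their cells, $\lambda_I$ is concentrated on numbers and has mass between $\alpha\rho b/2$ and $1$. This gives (a) and (b).

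If $\Pi_{\lambda_I}$ consists of $k$ numbers $y_1>\cdots>y_k$, then LDM puts them one by one into the item with loads $(y_1,\ldots,y_k)$. Let $\eta=w/(2d)$ and fix a gap vector in $[0,\eta]^d$. The values of $y_k$ in the left half of $I$ for which all $k$ numbers lie in $I\cap E$ form a set of measure at least $w/4$. Thus the resulting gap vector has density at least $e^{-1}(\alpha\rho n)^kw/4$ on $[0,\eta]^d$. Consequently (a)–(c) hold with $\nu=U(\eta)$ and the constant
$$q=(\alpha\rho b)^k/\{4e(2d)^d\}.$$
For a constant $p_1\in(0,1/2]$, Lemma 3.1 now bounds $Q(\lambda,K_0\sigma)$ by
$$3\sqrt n\,Q\big(\alpha n\mu_{<\sigma/2}+p_1nU(\eta),\,K_0\sigma\big).$$

By (1.4) there are arbitrarily small $t_1<\sigma/4$ with $\mu([t_1,2t_1])>0$. Since $n\eta$ is constant, we can fix one for which $p_1n\ge16k^2K_0t_1/\eta$. For large $n$, (2.4) with $t=t_1$ bounds the last $Q$ by $Q(p_1nU(\eta),K_0t_1)$. Finally, (2.5) gives the result with $p=\kappa^dp_1$ and $\sigma_0=\kappa\eta$, after decreasing $c$ if necessary. $\square$

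**4. Two subsets.** Let $k=2$. If a number is uniform between its two neighbors and is merged with one of them, then the difference is again uniform on an interval starting at $0$. The neighbor need not be random. We use this to keep a fixed fraction of the random numbers in every round.

Let $H(m,\sigma)$ be the supremum of the probability that $A\cup\{x_1,\ldots,x_m\}$ is $\sigma n^{0.9}$-bad. Here $A$ is any fixed list, and the $x_i$ are independent and uniform on intervals $[0,\ell_i]$ with
$$\sigma n^{-0.01}\le\ell_i\le\sigma.$$
As before, $H$ is nonincreasing in $m$.

LEMMA 4.1. *If $n$ exceeds an absolute constant and $n^{0.99}\le m\le n$, then*
$$H(m,\sigma)\le\sup_{\sigma'\le\sigma n^{-1/2}}H(\lceil m/208\rceil,\sigma')+\exp\{-n^{0.7}\}.$$

PROOF. Put
$$S=\sigma n^{0.9},\quad u=\sigma n^{-0.02},\quad t=\sigma n^{-1/4},\quad\eta=\sigma n^{-1/2},\quad\zeta=\sigma n^{-1.02}.$$
We may assume that $A$ has at most $n-m$ numbers, none exceeding $S$. We discard the null event that some $x_i$ is a signed sum of other numbers in the list.

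Consider the run of LDM that leads to $R_t$. Step $j$ replaces two numbers $a_j\ge b_j\ge t$ by their difference, and the $b_j$ are nonincreasing. Let $W$ be the set of all values at least $t$ that occur in the list at some time during this run. For $x_i\ge t$, let $x_i^-<x_i<x_i^+$ be the neighbors of $x_i$ in $W$, when they exist. The *rank* of $i$ is the position of $x_i$ in the decreasing order of $x_1,\ldots,x_m$. Call $i$ *free* if its rank is even, both neighbors exist,

(4.1) $\qquad x_i^+\le\ell_i,\qquad \ell_i':=x_i^+-x_i^-\le\eta,$

and $x_i$ is merged with a number equal to $x_i^-$ or $x_i^+$.

We first find the conditional distribution of the free numbers. The merge of a free number has a result less than $t$, which takes no further part in the run. Moreover, two $x_i$ of even rank cannot be neighbors in $W$, since one of odd rank lies between them. Now move every free $x_i$ to any point of $(x_i^-,x_i^+)$. The order of all numbers that are at least $t$ is preserved, so the same merges are made. The ranks, the other elements of $W$, the set of free indices and their intervals are all unchanged.

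It follows that, for fixed $F$ and fixed $(x_i)_{i\notin F}$, the event that $F$ is the set of free indices is, up to a null set, a finite disjoint union of boxes $\prod_{i\in F}(x_i^-,x_i^+)$. By (4.1), the joint density is constant on each box. Condition on $F$, on $(x_i)_{i\notin F}$ and on the box. Then $R_t$ consists of a fixed list together with independent numbers that are uniform on $[0,\ell_i']$, $i\in F$.

Next we count the free indices. By Chernoff's bound, the following hold except with probability $\exp\{-n^{0.72}\}$:

(i) at most $m/20$ indices have $x_i\notin[2u,\ell_i-u]$;

(ii) at least $n^{0.97}/2$ of the $x_i$ lie in $[u,2u]$, and at least $n^{0.74}/2$ lie in $[t,2t]$.

There are at least $m/2-1$ even ranks $r<m$. For at most $\sigma/\eta=n^{1/2}$ of them, the numbers of ranks $r-1$ and $r+1$ are more than $\eta$ apart. Remove these indices and those in (i). Each remaining index $i$ satisfies (4.1), and $x_i$ is merged at a step $j$ with $b_j\ge u$.

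Call step $j$ *long* if $a_j>2b_j$. A long step lowers the maximum of the list by $b_j$, so there are at most $S/u=n^{0.92}$ long steps with $b_j\ge u$. If neither step $j$ nor the preceding step is long, then all numbers merged earlier are at least $a_j$, and all numbers present later are at most $b_j$. In that case $a_j$ and $b_j$ are neighbors in $W$, and $i$ is free. The number of free indices is therefore at least
$$m/2-1-n^{1/2}-m/20-4n^{0.92}\ge0.4m.$$

We now show that few of the $\ell'_i$ are less than $\zeta$. Fix a set $J$ of $\lceil m/10\rceil$ indices and the values $x_i$, $i\notin J$. Suppose that all $i\in J$ are free. There are at most $n^{|J|}$ ways to specify the steps at which they are merged. Each specification determines the run on the other numbers: at a specified step the largest of these is removed, and at any other step the two largest are merged. It therefore determines the partner of each $x_i$, $i\in J$. If $\ell_i'<\zeta$, then $x_i$ lies within $\zeta$ of its partner. Hence the probability that at least $m/10$ free indices have $\ell_i'<\zeta$ is at most
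$$2^m\Big(\frac{2n\zeta}{\sigma n^{-0.01}}\Big)^{m/10}=2^m(2n^{-0.01})^{m/10}\le e^{-m}.$$

Outside the exceptional events, at least $m/4$ free indices have $\ell_i'\in[\zeta,\eta]$. This interval is the union of $52$ intervals of the form $[\sigma'n^{-0.01},\sigma']$. One of them, which can be chosen as a function of the conditioning, contains at least $m/208$ of the $\ell_i'$.

Finally, by (ii) and Lemma 2.1, all numbers in $R_u$ are at most $8u$. A second application shows that all numbers in $R_t$ are at most $8t\le\zeta n^{0.9}\le\sigma'n^{0.9}$. If the original list is $S$-bad, then $R_t$ is thus $\sigma'n^{0.9}$-bad. The conditional probability of the latter event is at most $H(\lceil m/208\rceil,\sigma')$. $\square$

THEOREM 4.2. *Let $k=2$, let $\mu$ satisfy* (1.4) *and let $0<\alpha\le1$. There is a $c>0$ such that, for all large $n$ and every semirandom input,*
$$\mathbb P\big(\Delta_n>n^{-(\log n)/3000},\ M_n\le cn\big)\le e^{-\sqrt n}.$$

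PROOF. Take $\delta=n^{-(\log n)/3000}$, and let $p,\sigma_0$ be as in Proposition 3.2. Conditioning on the number of Poisson points gives
$$Q(pnU(\sigma_0),K_1\sigma_0)\le H(\lceil pn/2\rceil,\sigma_0)+e^{-pn/8}.$$
Let $j=\lfloor(\log n)/1000\rfloor$. Since $208^j\le n^{0.006}$, we may apply Lemma 4.1 $j$ times. We arrive at scales $\sigma'\le n^{-j/2}$. For these, $\sigma'n^{0.9}\le\delta$ and $H$ vanishes. Thus $H(\lceil pn/2\rceil,\sigma_0)\le j\exp\{-n^{0.7}\}$, and the theorem follows from Proposition 3.2. $\square$

**5. More than two subsets.** Let $k\ge3$. The merge of two items of nearly equal size need no longer be small. However, two of its loads nearly coincide. We shall accumulate $d$ such coincidences, one at a time.

Take $K=K_1\kappa^{-d}$ in (2.2), and put $\varepsilon=d/(Ln)$. Write $g^*=(g_d,\ldots,g_1)$. For $0\le r\le d$, let $U_r(\sigma)$ be the uniform distribution on
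$$[0,\varepsilon\sigma]^r\times[0,\sigma]^{d-r},$$
let $U_r^*(\sigma)$ be its image under $g\mapsto g^*$, and put $\bar U_r=(U_r+U_r^*)/2$. Note that $\bar U_0(\sigma)=U(\sigma)$ and $\bar U_d(\sigma)=U(\varepsilon\sigma)$. In the next two lemmas, all constants and the required size of $n$ depend only on $k$.

LEMMA 5.1. *There is a $c\in(0,1)$ such that, for large $n$, $0\le r<d$, $0<p\le1$ and $S\le K\sigma$,*
$$Q\big(pn[U(\sigma)+\bar U_r(\sigma)],S\big)\le3\sqrt n\,Q\big(p'n[U(\kappa\sigma)+\bar U_{r+1}(\kappa\sigma)],S\big)+e^{-p'n/4},$$
*where $p'=cp^{2L}$.*

PROOF. Let $\lambda$ be the intensity on the left and take $w=\sigma/(4Ln)$. Then $[\sigma/2,\sigma)$ is the union of $2n$ blocks. We verify the conditions of Lemma 3.1 for each cell $I$.

Under each of $U$, $U_r$ and $U_r^*$ the size has density at most $1/\sigma$, which gives (a). The conditions $|g|\in I$ and $g_2,\ldots,g_d\le\xi\sigma/d$ define a set of $U(\sigma)$-measure $(\xi/d)^{d-1}w/\sigma$. Hence the mass in (b) is at least a constant times $p$.

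Let $s_1,\ldots,s_d$ be the sides of the box on which $U_r(\sigma)$ is uniform. Since $s_d=\sigma$, this box contains
$$C_I=\{g:\ |g|\in I,\ g_i\le2\kappa s_i\text{ for }i<d\},$$
which has $U_r(\sigma)$-measure $(2\kappa)^{d-1}w/\sigma$. Regard $\Pi_\lambda$ as the union of three independent processes corresponding to $U$, $U_r$ and $U_r^*$. With probability at least a constant times $p^2$, the only points with size in $I$ are a point $g\in C_I$ of the second process and a point $h$ of the third with $h^*\in C_I$.

Given this event, $g$ and $h^*$ are independent and uniform on $C_I$. The coordinates of
$$v=(|h|-|g|,\ g_1-h_1^*,\ \ldots,\ g_{d-1}-h^*_{d-1})$$
are therefore independent, with symmetric triangular distributions of half-widths $w,2\kappa s_1,\ldots,2\kappa s_{d-1}$. Put
$$B=[0,w/2]\times\prod_{i<d}[0,\kappa s_i].$$
On $B$ and on $-B$, the density of $v$ is at least $4^{-d}/\mathrm{vol}(B)$. Since $w/2=\varepsilon\kappa\sigma$, the uniform distribution on $B$ is $U_{r+1}(\kappa\sigma)$.

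Let $x,y$ be the loads of $g,h$, and put $z_i=x_i+y_{k+1-i}$. Then
$$v=(z_k-z_1,\ z_1-z_2,\ \ldots,\ z_{k-2}-z_{k-1}).$$
If $v\in B$, then $z_k\ge z_1\ge\cdots\ge z_{k-1}$ and $g\oplus h=v$. If $v\in-B$, the order is reversed and $g\oplus h=(-v)^*$. Hence (a)–(c) hold with $\nu=\bar U_{r+1}(\kappa\sigma)$ and $q$ equal to a constant times $p^2$.

All items in $[0,\kappa\sigma]^d$ have size at most $\sigma/8$. Thus $\nu$ is admissible and $\lambda_{<\sigma/2}\ge\kappa^dpnU(\kappa\sigma)$. Lemma 3.1 now gives the result. $\square$

LEMMA 5.2. *There is a $\beta>1$ such that, for large $n$ and all $p\le1/2$ with $p^\beta\ge n^{-1/(5d)}$,*
$$Q(pnU(\sigma),K_1\sigma)\le(3\sqrt n)^d\big[Q(p^\beta nU(\sigma'),K_1\sigma')+\exp\{-n^{0.6}\}\big],$$
*where $\sigma'=\kappa^{d+1}\varepsilon\sigma\le\sigma/n$.*

PROOF. Write $pU(\sigma)=(p/2)[U(\sigma)+\bar U_0(\sigma)]$. Apply Lemma 5.1 at the scales $\kappa^r\sigma$, $r=0,\ldots,d-1$, keeping $S=K_1\sigma\le K\kappa^r\sigma$. With $\tau=\kappa^d\sigma$, we arrive at
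$$Q\big(p_1n[U(\tau)+U(\varepsilon\tau)],\,K\tau\big).$$
Since $p\le1/2$, we can choose $\beta$, depending only on $k$, so that $\kappa^dp_1\ge p^\beta$.

Let $t=\tau n^{-1/(4d)}$. The cube $[t,2t]^d$ has intensity at least $p_1n^{3/4}\ge n^{0.65}$, which exceeds $4k^2K\tau/t$. Since $d\varepsilon\tau<t$, (2.4) leads to $Q(p_1nU(\varepsilon\tau),K_0t)$. Now $p_1n\ge n^{1-1/(5d)}$, whereas $t/(\varepsilon\tau)=O(n^{1-1/(4d)})$. Hence (2.5) applies with $\eta=\varepsilon\tau$ and gives the asserted main term. There are $d+2$ error terms, each at most $(3\sqrt n)^d\exp\{-n^{0.65}/16\}$. $\square$

THEOREM 5.3. *Let $k\ge3$, let $\mu$ satisfy* (1.4) *and let $0<\alpha\le1$. There is a $c>0$ such that, for all large $n$ and every semirandom input,*
$$\mathbb P\big(\Delta_n>n^{-c\log\log n},\ M_n\le cn\big)\le e^{-\sqrt n}.$$

PROOF. Let $p,\sigma_0$ be as in Proposition 3.2, and let $j$ be the largest integer with $p^{\beta^j}\ge n^{-1/(5d)}$. Then $j=(\log\log n)/\log\beta+O(1)$. Take $\delta=K_1n^{-j}$ and apply Lemma 5.2 $j$ times. The last $Q$ vanishes, because its second argument is at most $\delta$. Hence
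$$Q(pnU(\sigma_0),K_1\sigma_0)\le j(3\sqrt n)^{dj}\exp\{-n^{0.6}\},$$
and the theorem follows from Proposition 3.2. $\square$

By (1.1), $\Delta_n\le M_n$. For uniformly bounded inputs, Theorems 4.2 and 5.3 therefore give the same rates for $\mathbb E(\Delta_n)$.

**6. Lower bounds.** Some input takes part in only a few merges. Such an input can enter the final loads in only a limited number of ways.

LEMMA 6.1. *Consider a list of at most $n$ numbered items. Let $f$ of them be called special and the others, of which there is at least one, ordinary. Put $r=\lfloor\log_2n\rfloor$ and*
$$T=n^r4^f(k!)^{r+f}.$$
*For each ordinary item $i$, with loads $x^i$, there is a set $C_i\subset\mathbb R^k$ of at most $T$ vectors, determined by the other items. These sets can be chosen so that, for at least one $i$, the final loads are the coordinates of $x^i+z$ for some $z\in C_i$.*

PROOF. Trace the merges backward from the final item. If both parts of a merge contain ordinary items, follow a part that contains at most half of them. Otherwise follow the part that contains them all. We reach an ordinary item $i$. Its descendants have at most $r$ partners containing ordinary items, and at most $f$ partners made entirely of special items.

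At each step, consider the items other than the current descendant of $i$. The largest of them is merged either with that descendant or with the second largest of them. If we know which case occurs at each step, we can reconstruct all partners from the other initial items. For this it suffices to record the step numbers of the at most $r$ merges of the first kind, and one bit for each step at which the largest other item is made entirely of special items. There are at most $2f$ such steps, so there are at most $n^r4^f$ records.

The partners, together with the sorting permutations at the at most $r+f$ merges of the descendants, determine $z$. $\square$

THEOREM 6.2. *Let $k\ge2$.*

(i) *If the inputs are independent with densities bounded by $D$, then there is a $C=C(k,D)$ such that, for $n\ge2$,*
$$\mathbb P(\Delta_n\le n^{-\log_2n-C})\le n^{-2}.$$

(ii) *If the inputs are independent and uniform on $[0,1]$, then there is a $C=C(k)$ such that*
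$$\lim_{n\to\infty}\mathbb P\big(\Delta_n\le n^{-(\log_2n)/(k-1)-C}\big)=0.$$

PROOF. For (i), apply Lemma 6.1 with $f=0$. For fixed $z$, an imbalance of at most $\delta$ confines the $i$th input to an interval of length $2\delta$. Hence $\mathbb P(\Delta_n\le\delta)\le2D\delta nT$, where $T\le n^{\log_2n+\log_2k!}$.

For (ii), use (1.2). LDM commutes with scaling, and the denominator in (1.2) is at most $2n$ with probability tending to $1$. We may thus work with the numbers $y_i=Y_i+\cdots+Y_n$. Choose $f\in[3\log n,3\log n+k)$ so that $k$ divides $n-f$, and divide $y_1,\ldots,y_{n-f}$ into consecutive groups of $k$. Let $A$ consist of the items whose loads are these groups, together with the $f$ remaining numbers, which we call special.

With probability tending to $1$, every group has range less than $2\log n$ and $y_{n-f}>2\log n$. On this event LDM begins by merging the groups one after another, and so passes through $A$.

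The gaps of the ordinary items of $A$ are independent standard exponentials, and are independent of the special items. For fixed $z$, an imbalance of at most $\delta$ confines each of the $d$ gaps of item $i$ to an interval of length $2\delta$. By Lemma 6.1, the imbalance of $A$ is at most $\delta$ with probability at most $nT(2\delta)^d$. Since $T\le n^{\log_2n+O(1)}$, the result follows. $\square$

**7. Related results.** Conditions on the small values and on the mean of the input are familiar from the analysis of the longest processing time rule by Frenk and Rinnooy Kan (1987). In our case, neither part of (1.4) can simply be omitted.

Let $k=2$, let $\mu$ be uniform on $[1,2]$ and let $n$ be odd. LDM first merges the $n-1$ largest numbers in consecutive pairs, and then subtracts all the differences from the smallest number. By (1.2), the sum of the differences tends to $1/2$ in probability, and hence so does $\Delta_n$.

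Next, let $\mu$ give mass proportional to $\exp\{-2^j\}$ to the point $2^{-j}$, $j\ge1$, and take $n=\lceil\exp\{2^j\}\rceil$. With probability bounded away from zero, the sample contains $2^{-j}$ exactly once and no smaller number. Every partition then has imbalance at least $2^{-j}\ge1/\log n$.

Theorem 6.2(ii) shows that the constant $1/(2\log2)$, predicted by Boettcher and Mertens (2008) for two subsets, cannot hold for $k\ge4$. We have not determined the order of $\log\Delta_n$ for $k\ge3$. A round in Section 4 loses only a constant factor in the number of random items, whereas a round in Section 5 replaces their proportion $p$ by $p^\beta$. This is why our argument stops after order $\log\log n$ rounds. Whether the upper bound in (1.6) can be improved to $n^{-c\log n}$ for every $k$ remains open.
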